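\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\,\mathrm{d}}

\title[Oblivious methods with unknown condition number]{The complexity of oblivious first-order methods with unknown condition number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A first-order method is oblivious if its coefficients are fixed in advance. We determine, up to constant factors, all complexity bounds that such a method can satisfy on smooth strongly convex functions when it knows neither the condition number $\ka$ nor the target accuracy $\varepsilon$. In particular, for non-decreasing $\psi$, the bound $\sqrt{\ka}\,\psi(\log(1/\varepsilon))$ can be attained if and only if $\sum_{k}1/\psi(k)<\infty$. For quadratic functions we also find the sharp constant: the best uniform rate is $\exp\big(1-(\pi-o(1))\,n/(\sqrt{\ka}\log n)\big)$, and it is attained at every iteration by gradient descent with one fixed sequence of positive stepsizes.
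\end{abstract}

\maketitle

\section{Introduction and statement of results}

For $\ka\geq1$, let $\cF_\ka$ be the class of $1/\ka$-strongly convex functions with $1$-Lipschitz gradient on $\mathbb R^d$, where $d$ is arbitrary. Let $\cQ_\ka\subset\cF_\ka$ consist of the quadratic ones. An \emph{oblivious method} is an array of real numbers $(h_{n,k})_{0\le k<n}$. It produces the iterates
\begin{equation}\label{method}
x_n=x_0-\sum_{k=0}^{n-1}h_{n,k}\nabla f(x_k),\qquad n\geq1.
\end{equation}
Examples are the heavy ball method and Nesterov's method, with any predetermined schedule of parameters and restarts. We speak of \emph{gradient descent} if $x_{k+1}=x_k-h_k\nabla f(x_k)$ for a fixed sequence of positive stepsizes $h_k$. Writing $x_*$ for the minimizer of $f$, we put
\[
E_n^{\cF}(\ka):=\sup_{f\in\cF_\ka}\ \sup_{x_0\neq x_*}\frac{\|x_n-x_*\|}{\|x_0-x_*\|},
\]
and we define $E_n^{\cQ}(\ka)$ in the same way. Throughout, the target accuracy is written as $\varepsilon=e^{-r}$ with $r\geq 1$.

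If $\ka\geq 4$ is known, then order $\sqrt\ka\,r$ iterations are necessary and sufficient \cite{NY,nesterov83}. On quadratics, Young \cite{young} achieved this by gradient descent with Chebyshev stepsizes. In practice $\ka$ is seldom known. The usual remedy is to monitor the iterates and adjust the method accordingly, see e.g.\ \cite{nesterov13,RA}. We study what can be done without such feedback, so that one array has to serve all $\ka$ and all $r$.

This question was taken up by Arjevani and Shamir \cite{AS}. They summarize their result as saying that, without knowledge of $\ka$, no complexity better than $\widetilde\Omega(\ka r)$ is possible. An obstruction of this kind does hold for bounds $E_n^{\cQ}(\ka)\le e^{-n\rho(\ka)}$ with no constant in front: already the case $n=1$ forces $\rho(\ka)\ll1/\ka$ as $\ka\to\infty$. It disappears once a constant factor is allowed, as Corollary \ref{cor} below shows. In the positive direction, Fercoq and Qu obtained the following result, which we state for full gradients and up to constants.\medskip

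\noindent\textbf{Theorem A} (Fercoq and Qu \cite{FQ}). \emph{There is a fixed sequence of restart times for which the accelerated gradient method reduces $f-f(x_*)$ by the factor $e^{-r}$ within}
\[
\mathcal O\big(\sqrt\ka\; r\,(1+\log\ka+\log r)\big)
\]
\emph{iterations, for all $\ka,r\geq 1$ and all $f\in\cF_\ka$.}\medskip

To our knowledge, it has remained open whether an extra factor is needed, and which extra factors are possible. We answer both questions completely.

Let $N:[4,\infty)\times[1,\infty)\to[1,\infty)$ be non-decreasing in each variable. We say that a method \emph{attains $N$ on $\cF$} if there is a constant $C$ such that, for all $\ka\ge4$ and $r\ge1$,
\[
E_n^{\cF}(\ka)\le e^{-r}\qquad\text{whenever }n\geq C\,N(\ka,r).
\]
Attaining $N$ on $\cQ$ is defined likewise. For $j\in\mathbb N$ and $T\geq1$, let
\[
r_j(T):=\sup\{r\geq1: N(4^j,r)\le T\},\qquad \sup\emptyset:=0 .
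\]
This is the accuracy that $N$ promises at time $T$ for the condition number $4^j$.

\begin{theorem}\label{thm1}
For $N$ as above, the following are equivalent.
\begin{itemize}
\item[(a)] Some oblivious method attains $N$ on $\cQ$.
\item[(b)] Some oblivious method attains $N$ on $\cF$.
\item[(c)] Gradient descent with some fixed sequence of stepsizes attains $N$ on $\cQ$.
\item[(d)] We have
\begin{equation}\label{criterion}
\sup_{T\geq1}\ \frac1T\sum_{j=1}^{\infty}2^j\,r_j(T)<\infty .
\end{equation}
\end{itemize}
\end{theorem}

If the loss is charged to only one of the two parameters, then \eqref{criterion} becomes a convergence test.

\begin{corollary}\label{cor}
Let $\psi:[1,\infty)\to[1,\infty)$ be non-decreasing. Each of the bounds
\[
N(\ka,r)=\sqrt\ka\;\psi(r),\qquad N(\ka,r)=\sqrt\ka\;\psi(\log\ka)\;r
\]
can be attained, in any of the senses \textup{(a)--(c)}, if and only if $\sum_{k=1}^\infty\frac1{\psi(k)}<\infty$.
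\end{corollary}

Thus no oblivious method has complexity $\mathcal O(\sqrt\ka\,r)$, even on quadratics in one variable. Neither $\log\ka$ nor $\log r$ can simply be deleted from Theorem A, since $\sqrt\ka\,r\log(2r)$ and $\sqrt\ka\,r\log\ka$ both fail the test. On the other hand, $\sqrt\ka\,r(\log 2r)^{1+\delta}$ and $\sqrt\ka\,r(\log\ka)^{1+\delta}$ can be attained for every $\delta>0$.

On quadratics we can also determine the leading constant, and the exact trade-off between different condition numbers. At time $n$ the relevant range is $\ka=n^{2s}$ with $0\le s\le1$.

\begin{theorem}\label{thm3}
Let $\omega:[0,1]\to(0,\infty)$ be continuous.
\begin{itemize}
\item[(i)] If $\int_0^1\omega\le\pi$, then there is a sequence of positive stepsizes for which gradient descent satisfies $E_n^{\cQ}(\ka)\le1$ for all $n,\ka$, and
\[
E_n^{\cQ}(n^{2s})\le\exp\Big(1-\big(\omega(s)-o(1)\big)\frac{n^{1-s}}{\log n}\Big)
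\]
as $n\to\infty$, uniformly for $s\in[0,1]$.
\item[(ii)] If $\int_0^1\omega>\pi$ and $C\ge1$, then for every oblivious method and every sufficiently large $n$ there is an $s\in[0,1]$ with
\[
E_n^{\cQ}(n^{2s})>C\exp\Big(-\omega(s)\frac{n^{1-s}}{\log n}\Big).
\]
\end{itemize}
\end{theorem}

The choice $\omega\equiv\pi$ gives one sequence of stepsizes with
\begin{equation}\label{flat}
E_n^{\cQ}(\ka)\le\exp\Big(1-\big(\pi-o(1)\big)\frac{n}{\sqrt\ka\,\log n}\Big)
\quad\text{uniformly for }\ka\geq1,
\end{equation}
and no oblivious method can replace $\pi$ by a larger number. For comparison, the optimal exponent for a known large $\ka$ is about $2n/\sqrt\ka$.

\subsection*{Remarks on Theorems \ref{thm1} and \ref{thm3} and further research}
\begin{itemize}
\item The lower bounds use only the functions $f(x)=\la x^2/2$ on $\mathbb R$. They apply to every method of the form \eqref{method}, and not only to restart schemes.

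\item Momentum brings no advantage on quadratics in either theorem, not even in the leading constant of Theorem \ref{thm3}.

\item Theorem \ref{thm1}, applied to $N=\sqrt\ka\,r\log(\sqrt\ka\,r)$, gives a rate of the shape \eqref{flat} on all of $\cF_\ka$, with some positive constant in place of $\pi$. By Theorem \ref{thm3} the best such constant is at most $\pi$. We do not determine its value.
\end{itemize}

\section{Notation and preliminary results}

\subsection{Notation}
We use $A\ll B$ and $A=\mathcal O(B)$ to mean $|A|\le CB$ for a constant $C$, and $A\asymp B$ to mean $A\ll B\ll A$. We write $y_+=\max(y,0)$. Two functions occur repeatedly:
\[
w(\la):=\frac{1}{\la^{3/2}\sqrt{1-\la}}\quad(0<\la<1),\qquad
\varphi(v):=v-\sqrt{(v^2-1)_+}\quad(v>0).
\]
The function $\varphi$ increases from $0$ to $1$ on $(0,1]$ and then decreases to $0$. Substituting $v=1/\sin\theta$ on $[1,\infty)$, we find
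\begin{equation}\label{phiint}
\int_0^\infty\varphi(v)\frac{\mathrm dv}{v}
=1+\int_0^{\pi/2}\frac{\cos\theta}{1+\cos\theta}\dd\theta=\frac\pi2 .
\end{equation}

\subsection{Residual polynomials}
Let $f$ be quadratic with Hessian $H$. By induction, \eqref{method} gives $x_n-x_*=p_n(H)(x_0-x_*)$. Here $p_n$ is a polynomial depending only on the method, with $\deg p_n\le n$ and $p_n(0)=1$. Hence
\begin{equation}\label{residual}
E_n^{\cQ}(\ka)=\max_{1/\ka\le\la\le1}|p_n(\la)| .
\end{equation}
For gradient descent, $p_n(\la)=\prod_{k<n}(1-h_k\la)$.

\subsection{Two building blocks}
Our methods are concatenations of finite blocks, each started at the last iterate of the previous one. We call a block \emph{safe} on a class of functions if none of its iterates is farther from $x_*$ than its starting point. In a concatenation of safe blocks, the gain of a completed block is therefore never lost.

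Both blocks below are classical, and we include the proofs for completeness. The first consists of Young's stepsizes. Its recursive ordering goes back to Lebedev and Finogenov \cite{LF}; see also Agarwal, Goel and Zhang \cite{AGZ}.

\begin{lem}\label{cheb}
Let $0<\alpha<1$ and let $\ell$ be a power of $2$. There is a block $B(\alpha,\ell)$ of $\ell$ gradient steps with positive stepsizes that is safe on every $\cQ_\ka$. Its residual polynomial $P$ satisfies
\begin{equation}\label{chebbound}
\max_{t^2\le\la\le1}|P(\la)|\le2\exp\big(-2\ell\,t\,\varphi(\alpha/t)\big),\qquad0<t\le1 .
\end{equation}
In particular, this maximum is at most $2e^{-2\ell\alpha}$ if $t\geq\alpha$.
\end{lem}

\begin{proof}
Put $a=\alpha^2$, $u(\la)=(1+a-2\la)/(1-a)$ and $u_0=u(0)>1$. Then $u$ maps $[0,1]$ onto $[-1,u_0]$. Let $P(\la)=T_\ell(u(\la))/T_\ell(u_0)$, where $T_\ell$ is the Chebyshev polynomial. The zeros of $P$ lie in $(a,1)$, and we take their reciprocals as stepsizes.

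To order them, we prove the following claim by induction on $m$. For every $c\in(-1,1)$, the zeros $u_1,\dots,u_{2^m}$ of $T_{2^m}-c$ can be listed so that
\[
\Big|\prod_{i=1}^k\frac{u-u_i}{u_0-u_i}\Big|\le1
\qquad\text{for }u\in[-1,u_0]\text{ and }0\le k<2^m .
\]
For $m=0$ the product is empty. For $m\geq1$ we have
\[
T_{2^m}-c=2\,(T_{2^{m-1}}+c')(T_{2^{m-1}}-c'),\qquad c'=\sqrt{(1+c)/2}\in(0,1).
\]
List the zeros of the first factor and then those of the second, each in the order given by the induction hypothesis. On $[-1,u_0]$ we have $|T_{2^{m-1}}(u)+c'|\le T_{2^{m-1}}(u_0)+c'$. So the complete first factor, normalized at $u_0$, is also bounded by $1$, and the claim follows. Taking $c=0$ and noting that $|P|\le1$ on $[0,1]$, we obtain a safe block.

Let $g(\la)=\operatorname{arcosh}u(\la)$ for $\la\le a$, and $g(\la)=0$ for $\la\geq a$. Then $|T_\ell(u(\la))|\le e^{\ell g(\la)}$ on $[0,1]$, and $T_\ell(u_0)\geq\frac12e^{\ell g(0)}$. For $0<\la<a$,
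\[
-g'(\la)=\frac1{\sqrt{(a-\la)(1-\la)}}\geq\frac1{\sqrt{a-\la}} .
\]
Hence for $\la\geq t^2$ we have
\[
g(0)-g(\la)\geq2\Big(\alpha-\sqrt{(\alpha^2-t^2)_+}\Big)=2t\,\varphi(\alpha/t),
\]
which gives \eqref{chebbound}.
\end{proof}

The second block is Nesterov's method \cite{nesterov83}, with its standard Lyapunov function.

\begin{lem}\label{nest}
For every $\ell\geq1$ there is an oblivious block of $\ell$ steps that is safe on every $\cF_\ka$. On $\cF_\ka$, it multiplies the distance to $x_*$ by at most $2\sqrt\ka/\ell$.
\end{lem}

\begin{proof}
Let $A_k=k(k+1)/4$ and $a_k=A_{k+1}-A_k=(k+1)/2$, so that $a_k^2\le A_{k+1}$. Let $y_0=z_0$ be the starting point, put $R=\|y_0-x_*\|$, and define
\[
v_k=\frac{A_ky_k+a_kz_k}{A_{k+1}},\quad g_k=\nabla f(v_k),\quad
y_{k+1}=v_k-g_k,\quad z_{k+1}=z_k-a_kg_k .
\]
The block starts at $v_0=y_0$, and its iterates are $v_1,\dots,v_{\ell-1},y_\ell$. They have the form \eqref{method}. By smoothness and convexity,
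\begin{align*}
A_{k+1}f(y_{k+1})&\le A_{k+1}f(v_k)-\tfrac12A_{k+1}\|g_k\|^2\\
&\le A_kf(y_k)+a_kf(x_*)+a_k\langle g_k,z_k-x_*\rangle-\tfrac12a_k^2\|g_k\|^2 .
\end{align*}
The last two terms equal $\frac12\|z_k-x_*\|^2-\frac12\|z_{k+1}-x_*\|^2$. It follows that
\[
A_k\big(f(y_k)-f(x_*)\big)+\tfrac12\|z_k-x_*\|^2\le\tfrac12R^2\qquad\text{for all }k .
\]
In particular, $\|z_k-x_*\|\le R$. A gradient step of size $1$ does not increase the distance to $x_*$, and $v_k$ is a convex combination of $y_k$ and $z_k$. By induction, all $y_k$ and $v_k$ lie within distance $R$ of $x_*$. Finally, strong convexity gives $\|y_\ell-x_*\|^2\le\ka R^2/A_\ell\le4\ka R^2/\ell^2$.
\end{proof}

\section{Heuristic behind the proofs}

This section only serves as orientation. A step of size $h>2$ reduces the error for $\la<2/h$ and increases it for $\la>2/h$. When gain and loss are weighted by $w$, their balance is the same for every $h\geq1$:
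\[
\int_0^1\log\frac1{|1-h\la|}\,w(\la)\dd\la=2\pi .
\]
So $n$ steps provide a budget of $2\pi n$, however they are chosen. The range $\la\asymp4^{-j}$ has weight about $2^j$, and accuracy $e^{-r}$ on this range uses about $2^jr$ of the budget. A method that knows $\ka$ can spend a fixed proportion of its budget on $\la\asymp1/\ka$. A method that does not must pay for all ranges at once. This leads to \eqref{criterion}.

Conversely, $\mathcal O(2^j)$ steps reduce the error by a factor $e$ whenever $\ka\le4^j$. It therefore suffices to share the time between blocks of different lengths. Since the method may be stopped at any moment, the large steps of a block must come after the damping that compensates for them. This is the purpose of the ordering in Lemma \ref{cheb}.

For the sharp constant, we also use the gain of a block at condition numbers for which it was not designed. By \eqref{chebbound}, a block with parameter $\alpha$ gains about $2t\varphi(\alpha/t)$ per step at $\ka=t^{-2}$. If $\log\alpha$ is spread evenly over $[-\log n,0]$, then by \eqref{phiint} the average gain is $\pi t/\log n$ per step. This uses up the budget exactly.

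\section{Proof of the theorems}

\subsection{A preparatory inequality}
The next lemma yields all our lower bounds. It is a polynomial counterpart of the logarithmic integral that restricts the decay of entire functions of exponential type, see \cite{ingham,koosis}. For earlier uses of logarithmic potentials in the study of iterations and stepsizes, see \cite{DTT,AP}.

\begin{lem}\label{budget}
Let $p$ be a polynomial of degree at most $n$ with $p(0)=1$. Then for every $a\in(0,1)$,
\[
\int_a^1\log\frac1{|p(\la)|}\;w(\la)\dd\la\le2\pi n .
\]
\end{lem}

\begin{proof}
For $h\in\mathbb C\setminus[1,\infty)$, let $I(h)=\int_0^1\log(1-h\la)\,w(\la)\dd\la$, with the principal branch. The integrand is $\mathcal O(\la^{-1/2})$ near $0$, so $I$ is holomorphic, and $I(0)=0$. For $|h|<1$,
\[
I'(h)=-\int_0^1\frac{\mathrm d\la}{(1-h\la)\sqrt{\la(1-\la)}}
=-\pi\sum_{k\geq0}\binom{2k}{k}\frac{h^k}{4^k}=-\frac{\pi}{\sqrt{1-h}} .
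\]
Hence $I(h)=2\pi(\sqrt{1-h}-1)$ on the whole slit plane. For real $h\geq1$, take the real part at $h+i\eta$ and let $\eta\downarrow0$. Monotone convergence gives
\begin{equation}\label{identity}
\int_0^1\log\frac1{|1-h\la|}\,w(\la)\dd\la=2\pi,\qquad h\geq1 .
\end{equation}

Now let $h\in\mathbb C$ be arbitrary, and let $h'$ be the point of $[1,1/a]$ nearest to $h$. If $\la\in[a,1]$, then $1/\la\in[1,1/a]$, and so
\[
|1-h'\la|=\la\,|1/\la-h'|\le\la\,|1/\la-h|=|1-h\la| .
\]
If $\la\in[0,a]$, then $0\le1-h'\la\le1$. Together with \eqref{identity}, these two facts give
\[
\int_a^1\log\frac1{|1-h\la|}\,w(\la)\dd\la
\le\int_0^1\log\frac1{|1-h'\la|}\,w(\la)\dd\la=2\pi .
\]
Since $p$ is a product of at most $n$ factors $1-h\la$, the lemma follows.
\end{proof}

Note that nothing is assumed about the size of $p$ on $[0,a]$. So the lower bounds need no stability hypothesis on the method.

\subsection{Proof of Theorem \ref{thm1}}
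Each of (b) and (c) implies (a). We show that (a) implies (d), and that (d) implies (b) and (c).

Assume that (a) holds with the constant $C$. Fix $T\geq1$ and put $n=\lceil CT\rceil$. The numbers $r_j(T)$ are non-increasing in $j$. Let $J$ be any index with $r_J(T)>0$. By \eqref{residual},
\[
|p_n(\la)|\le e^{-r_j(T)}\qquad\text{for }4^{-j}\le\la\le4^{-j+1},\quad1\le j\le J .
\]
In particular $r_j(T)$ is finite, because $p_n\not\equiv0$. The integral of $w$ over the $j$-th interval is at least that of $\la^{-3/2}$, which equals $2^j$. Lemma \ref{budget} with $a=4^{-J}$ therefore gives
\[
\sum_{j=1}^J2^jr_j(T)\le2\pi n\le2\pi(C+1)T .
\]
This proves (d).

Now assume (d), and let $S$ be the supremum in \eqref{criterion}. For each $j\geq1$ we choose a safe block $B_j$ of at most $12\cdot2^j$ steps that multiplies the error by at most $e^{-1}$ whenever $\ka\le4^{j+1}$.
\begin{itemize}
\item For (b), use Lemma \ref{nest} with $\ell=6\cdot2^{j+1}$. The factor is at most $1/3$.
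\item For (c), use $B(2^{-j-1},2^{j+1})$ from Lemma \ref{cheb}. The factor is at most $2e^{-2}$.
\end{itemize}
We share the time between these blocks in the manner of the universal restart schedules of \cite{LSZ,FQ}. The method runs in stages $m=0,1,2,\dots$. Stage $m$ consists of one gradient step of size $1$, which is safe, followed by $\lceil r_j(2^m)\rceil$ copies of $B_j$ for each $j$. Every $r_j(2^m)$ is either $0$ or at least $1$, so $\lceil r_j(2^m)\rceil\le2r_j(2^m)$. Hence stage $m$ has at most $(1+24S)2^m$ steps.

Let $\ka\geq4$ and $r\geq1$. Choose $j\geq1$ and $m\geq0$ with
\[
4^j\le\ka<4^{j+1},\qquad N(\ka,r)\le2^m<2N(\ka,r).
\]
Then $N(4^j,r)\le2^m$, so stage $m$ contains at least $r$ copies of $B_j$. As all blocks are safe, the relative error is at most $e^{-r}$ at the end of stage $m$ and at all later times. Stages $0,\dots,m$ together have at most $4(1+24S)N(\ka,r)$ steps. This proves (b) and (c). \qed

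\subsection{Proof of Corollary \ref{cor}}
First let $N=\sqrt\ka\,\psi(r)$, and put $\nu_j=\#\{k\in\mathbb N:\psi(k)\le2^{-j}T\}$. Then $\nu_j\le r_j(T)\le2\nu_j$, and therefore
\[
\frac1T\sum_{j\geq1}2^jr_j(T)\asymp\frac1T\sum_{k\geq1}\ \sum_{\substack{j\geq1\\2^j\le T/\psi(k)}}2^j
\asymp\sum_{k:\ \psi(k)\le T/2}\frac1{\psi(k)} .
\]
This is bounded in $T$ if and only if $\sum_k1/\psi(k)<\infty$.

Next let $N=\sqrt\ka\,\psi(\log\ka)\,r$. Then $2^jr_j(T)/T$ equals $1/\psi(j\log4)$ if $2^j\psi(j\log4)\le T$, and it vanishes otherwise. So the supremum in \eqref{criterion} is $\sum_j1/\psi(j\log4)$. Since $\psi$ is monotone, this series converges if and only if $\sum_k1/\psi(k)$ does. In both cases the claim follows from Theorem \ref{thm1}. \qed

\subsection{Proof of Theorem \ref{thm3}}
In this proof, implied constants may depend on $\omega$.

We begin with (ii). Suppose that for some large $n$ no such $s$ exists. By \eqref{residual},
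\[
\log\frac1{|p_n(\la)|}\geq\omega(s)\frac{n\sqrt\la}{\log n}-\log C
\qquad\text{for }\la=n^{-2s},\ 0\le s\le1 .
\]
We apply Lemma \ref{budget} with $a=((\log n)/n)^2$. We have $\sqrt\la\,w(\la)\geq1/\la$ and $|\mathrm d\la/\la|=2\log n\dd s$. Moreover, $\int_a^1w=2\sqrt{(1-a)/a}\le2n/\log n$. Thus
\[
2n\int_0^{1-\frac{\log\log n}{\log n}}\omega(s)\dd s-\frac{2n\log C}{\log n}\le2\pi n .
\]
Since $\int_0^1\omega>\pi$, this is false for all sufficiently large $n$, which proves (ii).

For (i) we may enlarge $\omega$ and assume $\int_0^1\omega=\pi$. Let $W=\max\omega$.\medskip

\noindent\emph{The stepsizes.} Fix a large $m_0$. The first $2^{m_0}$ steps have size $1$. For $m\geq m_0$, stage $m$ consists of the steps with numbers $2^m+1,\dots,2^{m+1}$. Let $\ell_m$ and $\ell_m'$ be the powers of $2$ with
\[
\frac{2^m}{2m^4}<\ell_m\le\frac{2^m}{m^4},\qquad
6W\frac{2^m}m\le\ell_m'<12W\frac{2^m}m .
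\]
Stage $m$ starts with the blocks $B(2^{-j},\ell_m')$, one for each $j$ in
\[
J_m:=\{1\le j\le m+1:\ j\le8\log_2m\ \text{ or }\ j\geq m-8\log_2m\}.
\]
These take $\mathcal O(2^m(\log m)/m)$ steps, so they fit if $m_0$ is large. Next, define $s_i\in(0,1]$ and $\alpha_i\in(0,1)$ by
\[
\int_0^{s_i}\omega(s)\dd s=\frac{\pi i}{m^2},\qquad\alpha_i=2^{-ms_i},\qquad i=1,\dots,m^2 .
\]
A \emph{round} is the concatenation of the $m^2$ blocks $B(\alpha_i,\ell_m)$. It has $m^2\ell_m\le2^m/m^2$ steps. The stage continues with as many rounds as fit into it, and it is completed by steps of size $1$. All blocks are safe, so $E_n^{\cQ}(\ka)\le1$ for all $n$ and $\ka$.\medskip

\noindent\emph{The gain of one round.} Let $t=2^{-m\sigma}$ satisfy
\begin{equation}\label{range}
m^62^{-m}\le t\le1/m .
\end{equation}
The function $s\mapsto\varphi(2^{-ms}/t)$ has total variation at most $2$. The points $s_i$ divide $[0,1]$ into intervals of mass $1$ for the measure $(m^2/\pi)\,\omega(s)\dd s$. Hence
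\begin{align*}
\sum_{i=1}^{m^2}\varphi(\alpha_i/t)
&=\frac{m^2}\pi\int_0^1\varphi(2^{-ms}/t)\,\omega(s)\dd s+\mathcal O(1)\\
&=\frac m{\pi\log2}\int_{2^{-m}/t}^{1/t}\varphi(v)\,
\omega\Big(\sigma-\frac{\log_2v}m\Big)\frac{\mathrm dv}v+\mathcal O(1).
\end{align*}
By \eqref{range}, the range of integration contains $[m^{-6},m]$. Since $\omega$ is bounded and uniformly continuous, \eqref{phiint} gives
\[
\sum_{i=1}^{m^2}\varphi(\alpha_i/t)=\frac{m}{2\log2}\big(\omega(\sigma)+o(1)\big)
\]
as $m\to\infty$, uniformly in $t$. Let $P$ be the residual polynomial of a round. Multiplying the bounds \eqref{chebbound}, we obtain
\begin{equation}\label{round}
\begin{split}
\max_{t^2\le\la\le1}\log|P(\la)|
&\le m^2\log2-\frac{m\,\ell_m t}{\log2}\big(\omega(\sigma)+o(1)\big)\\
&=-m^2\ell_m\cdot\frac{t\,\big(\omega(\sigma)+o(1)\big)}{m\log2}.
\end{split}
\end{equation}
In the last step we used $\ell_mt\geq m^2/2$.\medskip

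\noindent\emph{Conclusion.} Let $2^m\le n<2^{m+1}$ with $m$ large. Let $s\in[0,1]$ and $t=n^{-s}$. We have to show that
\begin{equation}\label{goal}
\log E_n^{\cQ}(t^{-2})\le1-\big(\omega(s)-o(1)\big)\frac{nt}{\log n}.
\end{equation}
There are three cases.

Suppose first that $2m^72^{-m}\le t\le1/m$. Consider the stages $m'$ with $\lfloor m-\log_2m\rfloor\le m'\le m$. Since $2^{m'}>2^m/(2m)$, condition \eqref{range} holds with $m'$ in place of $m$. Moreover, uniformly in $m'$ and $t$,
\[
m'\log2=(1+o(1))\log n,\qquad\frac{\log_2(1/t)}{m'}=s+o(1).
\]
By \eqref{round}, each completed round of these stages lowers the logarithm of the error by at least its length times $t(\omega(s)-o(1))/\log n$. At most $2^m/m$ steps precede these stages. Within stage $m'$, only $\mathcal O(2^{m'}(\log m)/m)$ of the first $n$ steps lie outside completed rounds. So the completed rounds have total length $(1-o(1))n$. Every other block, complete or not, contributes a factor of modulus at most $1$ to $p_n$. This proves \eqref{goal} in the first case.

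Suppose next that $t\geq2^{-m}$, and that $t>1/m$ or $t<2m^72^{-m}$. Choose $1\le j\le m$ with $2^{-j}\le t\le2^{-j+1}$. Then $j<1+\log_2m$ or $j>m-1-7\log_2m$, so $j\in J_{m-1}$ for large $m$. The block $B(2^{-j},\ell_{m-1}')$ has been completed by time $n$, and
\[
\ell_{m-1}'\geq3W\frac{2^m}m\geq W\frac{2^{m+1}}{m\log2}\geq\frac{Wn}{\log n}.
\]
Lemma \ref{cheb} now gives
\[
E_n^{\cQ}(t^{-2})\le2\exp(-\ell_{m-1}'t)\le\exp\Big(1-\frac{Wnt}{\log n}\Big),
\]
which implies \eqref{goal}.

Finally, if $t<2^{-m}$, then $Wnt/\log n\le2W/\log n\le1$, and \eqref{goal} follows from $E_n^{\cQ}\le1$. \qed

\end{document}
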